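\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cY}{\overline{Y}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cT}{\widehat{\mathcal{T}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Exact Cyclic Dilogarithm Identities at All Roots of Unity}
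\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60}

\begin{abstract}
To a mutation sequence of a skew-symmetrizable matrix and an arbitrary root of unity we attach an ordered product of cyclic dilogarithms. We determine exactly when it is trivial and when it is central. For a period we also evaluate the product in finite-dimensional representations, for every choice of branches and with no phase ambiguity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every period of a cluster algebra gives an identity for the quantum dilogarithm $\Psi_q(x)$ \cite{Ke,KN}, beginning with the pentagon identity of Faddeev and Kashaev \cite{FK}. At a root of unity $\Psi_q(x)$ is singular, and its finite part is the cyclic dilogarithm. Bazhanov and Reshetikhin \cite{BR} obtained the cyclic pentagon identity in this way. Ip and Yamazaki \cite{IY} extended their argument to all periods of quivers, for $q=e^{\pi\ii/N}$. A reduction that applies to skew-symmetrizable matrices of finite type is indicated in \cite[Remark 5]{KY}.

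In quantum topology these identities are applied to matrices \cite{BB,Is1}, and there the multivaluedness of the cyclic dilogarithm matters. Ishibashi \cite{Is2} pointed out that the matrix pentagon contains an undetermined $N$-th root of unity, and showed that for surfaces there are lifts of the parameters for which it is trivial. McPhail-Snyder \cite{MS} removed the ambiguity from the pentagon by using Faddeev's function $\Phi_b$ at $b^2=N$, and suggested that other mutation sequences should behave similarly. Suen and Yau \cite{SY} use matrix cyclic dilogarithms to glue vector bundles on cluster varieties, under a non-degeneracy assumption and at roots of unity adapted to the symmetrizer.

We treat all skew-symmetrizable matrices, all mutation sequences and all roots of unity. Our first result is the cyclic identity in this generality (Theorem \ref{thm.id}), together with its converse (Theorem \ref{thm.conv}). If none of the cyclic dilogarithms is the constant function $1$, then \emph{the identity holds if and only if the sequence is a period}. Theorem \ref{thm.conv} also settles the degenerate cases, and it classifies the identities that hold up to a central factor. The central variables mutate according to a second matrix $B^*$, which can be $B$, its Langlands dual, or a matrix in between.

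Our second result is the exact matrix form of the identity. For every period, every irreducible representation in which the product is defined, and every choice of branches, the product is an explicit monomial (Theorem \ref{thm.path}). It need not be a scalar, even for principal branches (Example \ref{ex.A2}). The coefficient of the monomial is computed by continuation along a path, and we eliminate the path in two ways. Theorem \ref{thm.double} does so with no hypothesis for the modular double, that is, for $\Phi_b$ at any rational $b^2>0$. Theorem \ref{thm.closed} does so for a single root of unity under a coprimality condition, and the phase is then the exponential of a sum of Rogers dilogarithms (Corollary \ref{cor.phase}). The condition holds at every root of unity if $B$ is skew-symmetric or has a squarefree symmetrizer. For a single root of unity that violates it, we have only the formula with the path.

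We take from \cite{BR,IY} the idea of splitting off the singular part of $\Psi_q$ and moving it through the product. The combination of cyclic and Euler dilogarithms in Section \ref{sec.matrix} is modelled on the formula of Garoufalidis and Kashaev \cite{GK} for $\Phi_b$, which is also the starting point of \cite{MS}. The matrix $B^*$ is the analogue of the modified root datum in Lusztig's quantum Frobenius map \cite[Chapter 35]{Lu}; see also \cite{FG}.

Section \ref{sec.review} collects the known results that we use. Section \ref{sec.formal} deals with power series and Section \ref{sec.matrix} with matrices. The Appendix proves the classical dilogarithm identity in the form needed in Section \ref{sec.matrix}.

\section{Periods and Quantum Dilogarithm Identities}\label{sec.review}

In this section $q$ is an indeterminate. Our conventions extend those of \cite{KN,IY} to the skew-symmetrizable case.

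\subsection{Mutation Sequences}

Let $B=(b_{ij})$ be an $n\times n$ integer matrix, and let $r_1,\dots,r_n$ be positive integers with $r_ib_{ij}=-r_jb_{ji}$. On $\Lambda=\bigoplus_i\Z e_i$ define a skew form by $\pair{e_i}{e_j}=r_ib_{ij}$, and extend it bilinearly.

\begin{Def}[$c$-vectors and Periods]
Let $\bk=(k_1,\dots,k_L)$ be a sequence of vertices. Put $B(1)=B$ and $c_j(1)=e_j$, and let $B(t+1)$ be the mutation of $B(t)$ at $k=k_t$. The coordinates of $c_k(t)$ have a common sign $\e_t$ \cite{GHKK}, and
\begin{equation}\label{cmut}
c_k(t+1)=-c_k(t),\qquad c_j(t+1)=c_j(t)+[\e_tb_{kj}(t)]_+\,c_k(t)\quad(j\neq k),
\end{equation}
where $[x]_+=\max(x,0)$. We write $\alpha_t=\e_tc_{k_t}(t)\in\Z_{\ge0}^n$. The sequence $\bk$ is a \emph{period} if the vectors $c_j(L+1)$ are a permutation of the vectors $e_j$.
\end{Def}

For each $t$ the $c_j(t)$ form a basis of $\Lambda$, and $\pair{c_i(t)}{c_j(t)}=r_ib_{ij}(t)$. We use the following facts about the cluster algebra of any skew-symmetrizable matrix. Here $y_j(t)$ and $F_j(t)$ are its $y$-variables and $F$-polynomials.

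\begin{enumerate}
\item[(F1)] A sequence is a period if and only if it returns the cluster, equivalently the $y$-seed, to the initial one up to a permutation \cite{N1}.
\item[(F2)] Each $F_j(t)$ has constant term $1$ \cite{GHKK}. For $k=k_t$ and $\e=\e_t$ one has \cite[Propositions 3.13, 5.1]{FZ}
\begin{gather*}
y_k(t)=y^{c_k(t)}\prod_jF_j(t)^{b_{jk}(t)},\\
F_k(t)F_k(t+1)=(1+y_k(t)^{\e})\prod_jF_j(t)^{[-\e b_{jk}(t)]_+}.
\end{gather*}
\item[(F3)] Initial cluster variables have $F$-polynomial $1$. The $F$-polynomials of the non-initial ones are non-constant, irreducible over $\Q$, and pairwise distinct \cite[Section 6]{CKQ}.
\item[(F4)] The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph \cite{CL}.
\end{enumerate}

\begin{Lem}[Rescaling]\label{lem.rescale}
Let $a_1,\dots,a_n$ be positive rationals such that $B^a=(a_jb_{ij}/a_i)$ is an integer matrix. Along $\bk$ its mutations are $(a_jb_{ij}(t)/a_i)$, its signs are $\e_t$, and its $c$-vectors are the vectors $a_jc_j(t)$ written in the basis $(a_ie_i)$. These vectors form a basis of $\bigoplus_i\Z a_ie_i$, and $B^a$ has the same periods as $B$.
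\end{Lem}

\begin{proof}
Matrix mutation and \eqref{cmut} commute with positive rescaling, which gives all but the last claim. If $c_j(L+1)=e_i$, then $a_je_i$ belongs to a basis of $\bigoplus_l\Z a_le_l$, so $a_j=a_i$. Thus a period of $B$ is a period of $B^a$, and the converse follows by symmetry.
\end{proof}

For example, $a_i=1/r_i$ gives the Langlands dual $-B^T$.

\subsection{Identities for $\Psi_q(x)$}

The quantum torus has a basis $Y_\alpha$ ($\alpha\in\Lambda$) with
\begin{equation}\label{torus}
Y_\alpha Y_\beta=q^{-\pair{\alpha}{\beta}}Y_{\alpha+\beta},\qquad Y_j:=Y_{e_j}.
\end{equation}
We write $\cT_A$ for the ring of formal series in the $Y_\alpha$, $\alpha\in\Z^n_{\ge0}$, with coefficients in $A$. The quantum dilogarithm is
\begin{equation}\label{Psi}
\Psi_q(x)=\prod_{j\ge0}(1+q^{2j+1}x)^{-1}=\exp\sum_{m\ge1}\frac{(-x)^m}{m(q^{-m}-q^m)}.
\end{equation}
With $q_j=q^{r_j}$, put
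\[
P_t=\Psi_{q_{k_1}}(Y_{\alpha_1})^{\e_1}\cdots\Psi_{q_{k_t}}(Y_{\alpha_t})^{\e_t}\in\cT_{\C(q)}.
\]
The quantum $y$-variables of \cite{FG} satisfy $Y_{k_t}(t)^{\e_t}=\Ad(P_{t-1})(Y_{\alpha_t})$ \cite{KN,IKT}.

\begin{Thm}[Quantum Dilogarithm Identity]\label{thm.generic}
If $\bk$ is a period, then $P_L=1$.
\end{Thm}

See \cite{Ke,KN} for skew-symmetric $B$, and \cite[Theorem 2.7]{IKT} or \cite[Chapter 12]{N2} in general.

\section{Cyclic Dilogarithm Identities (I): Power Series}\label{sec.formal}

\subsection{Specialization at a Root of Unity}

Any root of unity can be written as $\xi=e^{\pi\ii\tau}$ with $\tau\in\Q_{>0}$. Write $r_j\tau=M_j/N_j$ in lowest terms, and put
\[
\xi_j=\xi^{r_j},\qquad \eta_j=\xi_j^{N_j^2}=(-1)^{M_jN_j},\qquad \rho_t=r_{k_t}N_{k_t}.
\]
Thus $\xi_j^2$ has order $N_j$. Since $M_iN_jb_{ij}=-M_jN_ib_{ji}$, the matrix
\[
B^*=(b^*_{ij}),\qquad b^*_{ij}=N_jb_{ij}/N_i,
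\]
is integral. It equals $B$ if all $N_j$ are equal, and it equals $-B^T$ if $\tau=1/N$ and all $r_j$ divide $N$. By Lemma \ref{lem.rescale}, the vectors $N_jc_j(t)$ form a basis of $\Lambda^*=\bigoplus_j\Z N_je_j$. Hence
\begin{equation}\label{lattice}
m\alpha_t\in\Lambda^*\iff N_{k_t}\mid m,\qquad
\pair{\alpha_t}{\Lambda}\subset r_{k_t}\Z,\qquad
\pair{\alpha_t}{\Lambda^*}\subset\rho_t\Z.
\end{equation}

Let $\cT_\xi$ be the ring of series over $\C$ with $q=\xi$. The elements
\[
y_j:=\eta_jY_j^{N_j}
\]
are central, and the series supported on $\Lambda^*$ form the subring $\C[[y]]$. From now on, $y^*_j(t)$, $c^*_j(t)$ and $F_j(t)$ denote the $y$-variables, $c$-vectors and $F$-polynomials of $B^*$, with initial variables $y_j$.

\begin{Def}[Cyclic Dilogarithm]
Let $\zeta=e^{\pi\ii M/N}$ with $M,N$ coprime positive integers. Then
\begin{equation}\label{ddef}
d_\zeta(x):=\prod_{j=0}^{N-1}(1+\zeta^{2j+1}x)^{\frac{N-1-2j}{2N}}
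=\exp\sum_{m\ge1,\ N\nmid m}\frac{(-x)^m}{m(\zeta^m-\zeta^{-m})}.
\end{equation}
We abbreviate $d_t=d_{\xi_{k_t}}$.
\end{Def}

The two expressions agree because $\sum_{j=0}^{N-1}j\omega^j=N/(\omega-1)$ when $\omega^N=1\neq\omega$. For $M=1$ this is the function $d_N$ of \cite{IY}, and for $N=1$ it is the constant $1$. With $z=(-1)^{MN}x^N$ we have
\begin{equation}\label{diffeq}
\prod_{j=0}^{N-1}(1+\zeta^{2j+1}x)=1+z,\qquad
\frac{d_\zeta(x)}{d_\zeta(\zeta^2x)}=\frac{1+\zeta x}{(1+z)^{1/N}}.
\end{equation}

\begin{Def}[Cyclic $y$-variables]
Starting from $w_1=0$, define recursively
\begin{equation}\label{rec}
\begin{aligned}
\cY_t&=e^{-\pair{w_t}{\alpha_t}}Y_{\alpha_t},& z_t&=\eta_{k_t}\cY_t^{N_{k_t}},\\
v_t&=\log(1+z_t),& w_{t+1}&=w_t+\frac{\e_tv_t}{\rho_t}\,\alpha_t.
\end{aligned}
\end{equation}
Here $z_t,v_t\in\C[[y]]$ and $w_t\in\Lambda\otimes\C[[y]]$. We put $w=w_{L+1}$ and
\[
D_t=d_t(\cY_t)^{\e_t}\cdots d_1(\cY_1)^{\e_1},\qquad D(\bk)=D_L.
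\]
\end{Def}

In the setting of \cite{IY}, $\cY_t$ is the variable written there as $\cY_{k_t}(t)^{\e_t}$.

\begin{Lem}\label{lem.F}
For all $t$,
\begin{equation}\label{wF}
z_t=y^*_{k_t}(t)^{\e_t},\qquad w_t=-\sum_j\frac{\log F_j(t)}{r_jN_j}\,c_j(t).
\end{equation}
In particular $w=0$ if $\bk$ is a period.
\end{Lem}

\begin{proof}
Put $\gamma_j=N_jc_j(t)$, $k=k_t$ and $\e=\e_t$. We first claim that
\begin{equation}\label{sign}
\eta_jY_{\gamma_j}=y^{c_j^*(t)}.
\end{equation}
This holds for $t=1$. Mutation replaces $\gamma_k$ by $-\gamma_k$, and it replaces $\gamma_j$ ($j\ne k$) by $\gamma_j+h\gamma_k$ with $h=[\e b^*_{kj}(t)]_+$. Since $\pair{\gamma_k}{\gamma_j}=r_kN_k^2b^*_{kj}(t)$, we have
\[
Y_{\gamma_j+h\gamma_k}=\eta_k^{h^2}Y_{\gamma_j}Y_{\gamma_k}^h=Y_{\gamma_j}(\eta_kY_{\gamma_k})^h .
\]
So \eqref{sign} follows by induction.

Now assume the formula for $w_t$. It gives $-N_k\pair{w_t}{\alpha_t}=\e\sum_jb^*_{jk}(t)\log F_j(t)$. Together with \eqref{sign} and (F2), this is the formula for $z_t$. Next, $b_{kj}(t)/(r_jN_j)=-b^*_{jk}(t)/(r_kN_k)$. Hence, in passing from $t$ to $t+1$, the sum in \eqref{wF} changes by
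\[
\frac{c_k(t)}{r_kN_k}\log\frac{F_k(t)F_k(t+1)}{\prod_jF_j(t)^{[-\e b^*_{jk}(t)]_+}}
=\frac{v_t}{\rho_t}\,c_k(t)=w_{t+1}-w_t .
\]
This completes the induction. For a period, all $F_j(L+1)$ equal $1$ by Lemma \ref{lem.rescale} and (F1).
\end{proof}

\subsection{Identities for $d_\xi(x)$}

Let $\sY_t$ be the value at $q=\xi$ of the quantum $y$-variable $Y_{k_t}(t)^{\e_t}$. The proof below shows that it is well defined.

\begin{Thm}[Cyclic Dilogarithm Identity]\label{thm.id}
Let $B$ be skew-symmetrizable, $\xi$ any root of unity, and $\bk$ a period. Then
\[
d_L(\cY_L)^{\e_L}\cdots d_1(\cY_1)^{\e_1}=1
\qquad\text{and}\qquad
d_1(\sY_1)^{\e_1}\cdots d_L(\sY_L)^{\e_L}=1.
\]
\end{Thm}

\begin{proof}
Let $A\subset\C(q)$ be the ring of functions regular at $\xi$. For $k=k_t$, factor $\Psi_{q_k}(Y_{\alpha_t})=R_tS_t$, where $S_t$ collects the terms of the exponent in \eqref{Psi} with $N_k\mid m$, and $R_t$ collects the others. The two factors commute. By \eqref{lattice}, $S_t$ is supported on $\Lambda^*$. Moreover $R_t\in\cT_A$, and its value at $\xi$ is $d_t(Y_{\alpha_t})^{-1}$.

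For $\beta\in\Lambda$ put $a=\pair{\alpha_t}{\beta}/r_k\in\Z$. Then
\[
S_tY_\beta S_t^{-1}=Y_\beta\exp\sum_{N_k\mid m}\frac{(-Y_{\alpha_t})^m}{m}\cdot\frac{q_k^{-2am}-1}{q_k^{-m}-q_k^m}.
\]
The last fraction is a Laurent polynomial, with value $a\xi_k^m$ at $q=\xi$. Therefore $\Ad(S_t)^{\pm1}$ preserves $\cT_A$, and $\Ad(S_t)$ specializes to
\[
Y_\beta\mapsto Y_\beta\bigl(1+\eta_kY_{\alpha_t}^{N_k}\bigr)^{-\pair{\alpha_t}{\beta}/\rho_t}.
\]
Put $\mathbf S_t=S_1^{\e_1}\cdots S_t^{\e_t}$. By induction and \eqref{rec}, $\Ad(\mathbf S_{t-1})$ specializes to the automorphism $Y_\beta\mapsto e^{-\pair{w_t}{\beta}}Y_\beta$. Moving every $S_s$ to the right gives
\[
P_t=\mathbf R_t\mathbf S_t,\qquad
\mathbf R_t=R_1^{\e_1}\cdot\Ad(\mathbf S_1)(R_2)^{\e_2}\cdots\Ad(\mathbf S_{t-1})(R_t)^{\e_t}\in\cT_A,
\]
and the value of $\mathbf R_t$ at $\xi$ is $D_t^{-1}$. It follows that $\Ad(P_{t-1})(Y_{\alpha_t})$ is regular at $\xi$, with value
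\begin{equation}\label{conj}
\sY_t=D_{t-1}^{-1}\,\cY_t\,D_{t-1}.
\end{equation}
Hence $D_t=D_{t-1}d_t(\sY_t)^{\e_t}$. So for any sequence $\bk$, both products in the theorem equal $D(\bk)$.

Now let $\bk$ be a period. By Theorem \ref{thm.generic}, $\mathbf R_L=\mathbf S_L^{-1}$ is supported on $\Lambda^*$. Thus $D(\bk)$ and $\log D(\bk)$ lie in $\C[[y]]$.

Let $\tr\colon\cT_\xi\to\C[[y]]$ be the projection that discards the terms outside $\Lambda^*$. If $\alpha+\beta\in\Lambda^*$, then $Y_\alpha$ and $Y_\beta$ commute, so $\tr$ vanishes on commutators. The Baker--Campbell--Hausdorff formula therefore gives
\[
\log D(\bk)=\tr\log D(\bk)=\sum_t\e_t\tr\log d_t(\cY_t).
\]
By \eqref{ddef}, $\log d_t(\cY_t)$ is supported on the cosets $m\alpha_t+\Lambda^*$ with $N_{k_t}\nmid m$. These are disjoint from $\Lambda^*$ by \eqref{lattice}. Every term of the sum vanishes, and $D(\bk)=1$.
\end{proof}

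\subsection{The Converse}

We say that $\bk$ can be \emph{closed within} a set $J$ of vertices if $(\bk,\bk')$ is a period for some sequence $\bk'$ in $J$, possibly empty.

\begin{Thm}[Classification of the Identities]\label{thm.conv}
Let $B$ be skew-symmetrizable, $\xi$ any root of unity, and $\bk$ any mutation sequence.
\begin{enumerate}
\item[(a)] $D(\bk)=1$ if and only if $\bk$ can be closed within $J_a=\{j: N_j=1\}$.
\item[(b)] $D(\bk)$ is central if and only if $\bk$ can be closed within
\[
J_b=\{j: N_j\mid b_{ji}(L+1)\text{ for all }i\}.
\]
\end{enumerate}
In particular, if all $N_j\ge2$, then $D(\bk)=1$ if and only if $\bk$ is a period.
\end{Thm}

\begin{proof}
Suppose that $(\bk,\bk')$ is a period. By Theorem \ref{thm.id}, $D(\bk)^{-1}$ is the product of the factors contributed by $\bk'$. If $\bk'$ lies in $J_a$, these factors equal $1$. If $\bk'$ lies in $J_b$, then by \eqref{cmut} the vectors $\alpha_t$ with $t>L$ lie in the span of the $c_j(L+1)$, $j\in J_b$. The corresponding monomials are central by the definition of $J_b$, and hence so are the factors. This proves both ``if'' statements.

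For the other direction, let $\mathcal O=\C[[y]]\cap\C(y)$. The ring $\cT_\xi$ is a free $\C[[y]]$-module on the $Y_\alpha$ with $0\le\alpha_j<N_j$. Call an element \emph{rational} if its coordinates in this basis lie in $\mathcal O$. The rational elements form a subring. If a rational element has constant term $1$, then multiplication by it has a determinant that lies in $\mathcal O$ and is invertible in $\C[[y]]$. So its inverse is rational too.

Let $\mathcal H$ be the group of $f\in\Hom(\Lambda,\Z)$ with $f(e_j)\in r_j\Z$ for all $j$. By Lemma \ref{lem.rescale} with $a_j=1/r_j$, this condition is equivalent, for any $t$, to $f(c_j(t))\in r_j\Z$ for all $j$. For $f\in\mathcal H$, the automorphism $T_f\colon Y_\alpha\mapsto\xi^{2f(\alpha)}Y_\alpha$ fixes each $y_j$.

\begin{Lem}\label{lem.rat}
For $f\in\mathcal H$, the element $e^{f(w_{t+1})}\,T_f(D_t)^{-1}D_t$ is rational.
\end{Lem}

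\begin{proof}
Put $k=k_t$ and $m=f(\alpha_t)/r_k$, so that $T_f(\cY_t)=\xi_k^{2m}\cY_t$. By \eqref{diffeq},
\[
d_t(\xi_k^{2m}\cY_t)^{-1}d_t(\cY_t)=e^{-mv_t/N_k}\,\Gamma_t(\cY_t).
\]
Here $\Gamma_t(x)$ is $\prod_{j=0}^{m-1}(1+\xi_k^{2j+1}x)$ if $m\ge0$, and $\prod_{j=m}^{-1}(1+\xi_k^{2j+1}x)^{-1}$ if $m<0$. Using $D_t=d_t(\cY_t)^{\e_t}D_{t-1}$ and \eqref{conj}, we obtain by induction
\begin{equation}\label{Gamma}
e^{f(w_{t+1})}\,T_f(D_t)^{-1}D_t=\Gamma_1(\sY_1)^{\e_1}\cdots\Gamma_t(\sY_t)^{\e_t}.
\end{equation}
It remains to show that each $\sY_t$ is rational. Take $g=\pair{\alpha_t}{\cdot\,}\in\mathcal H$. Then $T_g$ is conjugation by $Y_{\alpha_t}^{-1}$, and \eqref{conj} becomes
\[
\sY_t=Y_{\alpha_t}\,e^{g(w_t)}\,T_g(D_{t-1})^{-1}D_{t-1}.
\]
This is rational by \eqref{Gamma} and induction on $t$.
\end{proof}

By the lemma, $e^{f(w)}$ is a rational function of $y$ whenever $T_f$ fixes $D(\bk)$. Write $c_j$, $F_j$ and $b'_{ij}$ for the data at time $L+1$. Let $I$ be the set of positions at which the final cluster of $B^*$ has a non-initial variable. By (F3), the $F_j$ with $j\in I$ are non-constant, squarefree and pairwise coprime in $\C[y]$, and the other $F_j$ equal $1$.

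Suppose $D(\bk)=1$. Define $f\in\mathcal H$ by $f(c_i)=r_j\delta_{ij}$. By \eqref{wF}, $e^{f(w)}=F_j^{-1/N_j}$. This is rational, so $N_j=1$ for $j\in I$. Hence $I\subset J_a$.

Suppose $D(\bk)$ is central. It is fixed by $T_f$ for $f=\pair{c_i}{\cdot\,}$, and $e^{f(w)}=\prod_jF_j^{b'_{ji}/N_j}$. This is rational, so $N_j\mid b'_{ji}$ for all $j\in I$ and all $i$. Hence $I\subset J_b$.

Finally, the initial and the final seed of $B^*$ both contain the variables in the positions outside $I$. By (F4) they are joined by mutations that keep these variables, that is, by mutations in $I$. By (F1) and Lemma \ref{lem.rescale}, $\bk$ can be closed within $I$.
\end{proof}

\subsection{Example}

\begin{Ex}[Type $B_2$ at Even $N$]
Let $b_{12}=-1$, $b_{21}=2$ and $(r_1,r_2)=(2,1)$, and let $\xi=e^{\pi\ii/N}$ with $N$ even. Then $Y_1Y_2=\xi^4Y_2Y_1$, $(N_1,N_2)=(N/2,N)$ and $B^*=-B^T$. The central variables are $y_1=(-Y_1)^{N/2}$ and $y_2=Y_2^N$. The period $(1,2,1,2,1,2)$ gives
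\begin{multline*}
d_\xi\bigl(Y_2(1+y_1)^{2/N}\bigr)\,d_{\xi^2}(Y_1)
=d_{\xi^2}\Bigl(\frac{Y_1}{(1+y_2(1+y_1)^2)^{2/N}}\Bigr)\\
\times d_\xi\Bigl(\frac{\xi^{-2}Y_1Y_2}{(1+y_2+y_1y_2)^{2/N}}\Bigr)\,
d_{\xi^2}\Bigl(\frac{\xi^{-4}Y_1Y_2^2}{(1+y_2)^{2/N}}\Bigr)\,d_\xi(Y_2).
\end{multline*}
For $N=2$ we have $d_{\xi^2}=1$ and $d_\xi(x)=\exp(\frac{\ii}{2}\arctan x)$. The identity then becomes the addition formula for the arctangent.
\end{Ex}

\section{Cyclic Dilogarithm Identities (II): Matrices}\label{sec.matrix}

Throughout this section $\bk$ is a period.

\subsection{A Single-Valued Cyclic Dilogarithm}

Let $\zeta=e^{\pi\ii M/N}$ and $z=(-1)^{MN}x^N$ as before. The principal branches of $d_\zeta(x)$, $\Log(1+z)$ and $\Li_2(-z)$ are holomorphic on the star-shaped domain $z\notin(-\infty,-1]$. For $z<-1$ we use their boundary values from $\operatorname{Im}z>0$.

Call an integer $\nu$ \emph{admissible} if $M\nu-NK=1$ for an integer $K$ with $\nu+K$ odd. Since $\nu$ and $K$ are coprime, the parity condition says that $\nu K$ is even. Admissible integers exist. Indeed, if $M\nu-NK=1$ with $\nu$ and $K$ both odd, then $M+N$ is odd, and we may use $(\nu+N,K+M)$.

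\begin{Def}[Lifted Cyclic Dilogarithm]
Fix an admissible $\nu$. For $x\ne0$, $z\neq-1$ and $v=\Log(1+z)+2\pi\ii m$ with $m\in\Z$, put
\begin{equation}\label{Edef}
E_\zeta(x,v)=d_\zeta(x)\,\exp\Bigl(-\frac{\nu}{2\pi\ii N}\Li_2(-z)\Bigr)\,x^{\nu m}.
\end{equation}
\end{Def}

\begin{Lem}\label{lem.hol}
$E_\zeta$ is holomorphic and nowhere zero on the curve $\{x\neq0,\ e^v=1+z\}$.
\end{Lem}

\begin{proof}
We need only examine the cuts. These are the rays issuing from the points $x_j=-\zeta^{-2j-1}$, $0\le j<N$. Cross the $j$-th ray from $\operatorname{Im}z>0$ to $\operatorname{Im}z<0$, keeping $v$ continuous. Then $m$ increases by $1$.

The continuation of $d_\zeta$ is the principal branch multiplied by
\[
e^{\pi\ii(N-1-2j)/N}=(-1)^{\nu+K}e^{-\pi\ii(2j+1)/N}=x_j^{\nu}.
\]
The continuation of $\Li_2(-z)$ is the principal branch minus $2\pi\ii\Log(-z)$. Near the ray, $\Log(-z)=N\Log(x/x_j)$, so the exponential in \eqref{Edef} acquires the factor $(x/x_j)^\nu$. The total factor is $x^\nu$, which matches the change in $m$.
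\end{proof}

\subsection{Identities for $E_\xi(x,v)$}

Let the $Y_\alpha$ now be invertible matrices satisfying \eqref{torus} with $q=\xi$, and assume that each $y_j$ is a scalar. This holds in every irreducible representation. Let $U\subset(\C^\times)^n$ be the connected open set on which no $F_j(t)$ vanishes, and assume $y\in U$. By (F2) and \eqref{wF}, this says exactly that $z_t\ne-1$ for all $t$.

We run the recursion \eqref{rec} with an \emph{arbitrary} choice of logarithm $v_t$ at each step. By \eqref{lattice}, the numbers $z_t$ do not depend on these choices. Each $\cY_t$ is diagonalizable, because a power of it is a non-zero scalar. Fix an admissible $\nu_j$ for each vertex, and define
\[
\Pi(v)=E_{\xi_{k_L}}(\cY_L,v_L)^{\e_L}\cdots E_{\xi_{k_1}}(\cY_1,v_1)^{\e_1},\qquad
G_t=\cY_t^{\,\e_t\nu_{k_t}}.
\]

\begin{Lem}[Change of Branch]\label{lem.jump}
Replacing one $v_t$ by $v_t+2\pi\ii$ replaces $\Pi$ by $G_t\Pi$.
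\end{Lem}

\begin{proof}
The factors with index $s<t$ do not change. By \eqref{Edef}, the $t$-th factor is multiplied by $G_t$. For $s>t$, the matrix $\cY_s$ is multiplied by $\exp(-2\pi\ii\e_t\pair{\alpha_t}{\alpha_s}/\rho_t)$. Put $k=k_t$. Since $M_k\nu_k\equiv1\pmod{N_k}$ and $\pair{\alpha_t}{\alpha_s}\in r_k\Z$, this number equals $\xi^{-2\e_t\nu_k\pair{\alpha_t}{\alpha_s}}$. So $\cY_s$ becomes $G_t\cY_sG_t^{-1}$. All factors with $s>t$ are thus conjugated by $G_t$, and the lemma follows.
\end{proof}

Choose a path $\gamma$ in $U$ that ends at $y$ and starts in a small polydisc about the origin, on which all $|z_t|<1$. Let $v_t^\gamma$ and $\Li_2^\gamma(-z_t)$ be the continuations along $\gamma$ of the principal branches.

\begin{Thm}[Matrix Identity]\label{thm.path}
Let $B$ be skew-symmetrizable and $\xi$ any root of unity. For any choice of logarithms, write $v_t=v_t^\gamma+2\pi\ii n_t$. Then
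\[
\Pi(v)=\exp\Bigl(-\frac1{2\pi\ii}\sum_t\frac{\e_t\nu_{k_t}}{N_{k_t}}\Li_2^\gamma(-z_t)\Bigr)\,G_L^{n_L}\cdots G_1^{n_1}.
\]
\end{Thm}

\begin{proof}
For $p\in\Hom(\Lambda,\C)$, the matrices $e^{p(\alpha)}Y_\alpha$ form a representation with central variables $e^{N_jp(e_j)}y_j$. Lift $\gamma$ to a path of such representations ending at $p=0$. In this family each $\cY_t$ is a scalar function times a fixed diagonalizable matrix. By Lemma \ref{lem.hol}, $\Pi$ is locally a holomorphic function of $p$, as long as the $v_t$ vary continuously.

Over the small polydisc, take principal branches. The product $D_L$ is then a convergent power series in the $e^{p(e_j)}$, and it equals $1$ by Theorem \ref{thm.id}. By \eqref{Edef} the asserted formula holds there, with all $n_t=0$. Continuation along $\gamma$ proves it for $v=v^\gamma$.

Now change $v_1,v_2,\dots,v_L$ to their prescribed values, in this order, and apply Lemma \ref{lem.jump}. Since $G_t$ depends only on $v_1,\dots,v_{t-1}$, it already has its final value when it appears.
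\end{proof}

\subsection{Closed Form and the Phase}

The path can be eliminated with the help of the quantity
\[
Q=\sum_{t=1}^L\pair{w_t}{w_{t+1}}=\sum_{s<t}\frac{\e_s\e_t\pair{\alpha_s}{\alpha_t}}{\rho_s\rho_t}\,v_sv_t .
\]
For $v=v^\gamma$ we have $w=0$ by Lemma \ref{lem.F}, and the classical dilogarithm identity reads
\begin{equation}\label{classical}
\sum_t\frac{\e_t}{\rho_tN_{k_t}}\Li_2^\gamma(-z_t)=\frac12\,Q .
\end{equation}
It is proved in the Appendix.

In this subsection we assume
\begin{equation}\label{coprime}
\gcd(M_i,N_j)=1\quad\text{for all }i,j.
\end{equation}
A prime dividing both $M_i$ and $N_j$ divides $r_i/r_j$ at least twice. So \eqref{coprime} holds for every $\xi$ if the $r_j$ are all equal or all squarefree.

Let $\mathsf M=\operatorname{lcm}(M_j)$ and $\mathsf N=\operatorname{lcm}(N_j)$. Choose an integer $a>0$ with
\[
\mathsf M\mid a,\qquad \mathsf N\mid a-1,\qquad 2\mathsf M\mathsf N\mid a(a-1).
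\]
This is possible because one of the pairs $(2\mathsf M,\mathsf N)$ and $(\mathsf M,2\mathsf N)$ is coprime. The integers $\nu_j=a/M_j$ are admissible, with $K_j=(a-1)/N_j$. We use these $\nu_j$, and we put
\[
\kappa=a/\tau=\nu_jr_jN_j .
\]
In the setting of \cite{IY} one can take $a=\nu_j=1$ and $\kappa=N$.

\begin{Thm}[Matrix Identity in Closed Form]\label{thm.closed}
Assume \eqref{coprime}. For any choice of logarithms, $\beta=\kappa w/2\pi\ii$ lies in $\Lambda$, and
\begin{equation}\label{closed}
\Pi(v)=\exp\Bigl(-\frac{\kappa Q}{4\pi\ii}\Bigr)\,Y_\beta .
\end{equation}
In particular, if all branches are principal, then
\begin{equation}\label{principal}
d_L(\cY_L)^{\e_L}\cdots d_1(\cY_1)^{\e_1}
=\exp\Bigl(\frac{\kappa}{2\pi\ii}\Bigl[\sum_t\frac{\e_t\Li_2(-z_t)}{\rho_tN_{k_t}}-\frac Q2\Bigr]\Bigr)\,Y_\beta .
\end{equation}
\end{Thm}

\begin{proof}
Put $\delta_t=\kappa\e_t\alpha_t/\rho_t$, which equals $\e_t\nu_{k_t}\alpha_t$. The proof rests on three facts.
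\begin{enumerate}
\item[(A)] For $v=v^\gamma$, the left side of \eqref{closed} equals $\exp(-\kappa Q/4\pi\ii)$.
\item[(B)] Adding $2\pi\ii$ to $v_t$ multiplies it on the left by $e^{-\pair{w_t}{\delta_t}}Y_{\delta_t}$.
\item[(C)] On the lattice spanned by the $\delta_t$ one has $Y_\delta Y_{\delta'}=e^{-\pi\ii\pair{\delta}{\delta'}/\kappa}Y_{\delta+\delta'}$.
\end{enumerate}
Fact (A) follows from Theorem \ref{thm.path} and \eqref{classical}, since $\nu_{k_t}/N_{k_t}=\kappa/(\rho_tN_{k_t})$. Fact (B) is Lemma \ref{lem.jump}. For (C), note that
\[
\Bigl(\tau-\frac1\kappa\Bigr)\pair{\delta_s}{\delta_t}
=\pm\,\nu_{k_t}K_{k_t}\cdot\frac{\pair{\alpha_s}{N_{k_t}\alpha_t}}{\rho_s}.
\]
This is an even integer, by admissibility and \eqref{lattice}.

Since $w=0$ for $v=v^\gamma$, we have $\beta=\sum_tn_t\delta_t$ in general. By (A), equation \eqref{closed} holds for $v=v^\gamma$. It remains to check that its right side obeys (B).

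Adding $2\pi\ii$ to $v_t$ adds $h=2\pi\ii\delta_t/\kappa$ to each $w_s$ with $s>t$. Since $w_{t+1}-w_t$ is proportional to $h$, the quantity $Q$ changes by
\[
\pair{w_t}{h}+\pair{h}{w-w_{t+1}}=2\pair{w_t}{h}+\pair{h}{w}.
\]
Thus the right side of \eqref{closed} becomes
\[
\exp\Bigl(-\frac{\kappa Q}{4\pi\ii}\Bigr)\,e^{-\pair{w_t}{\delta_t}}\,e^{-\pi\ii\pair{\delta_t}{\beta}/\kappa}\,Y_{\delta_t+\beta}.
\]
By (C), this is the old value multiplied on the left by $e^{-\pair{w_t}{\delta_t}}Y_{\delta_t}$. This proves \eqref{closed}, and \eqref{principal} follows from \eqref{Edef}.
\end{proof}

We now pass to a normalization with trivial determinant. Choose $\lambda\in\Hom(\Lambda,\C)$ with $e^{N_j\lambda(e_j)}=y_j$, and put $u_t=N_{k_t}(\lambda(\alpha_t)-\pair{w_t}{\alpha_t})$. Then $e^{u_t}=z_t$ by \eqref{sign}. Writing $v_t=\Log(1+z_t)+2\pi\ii m_t$, define
\begin{align*}
\widehat d_t&=d_t(\cY_t)\,\bigl(e^{-u_t/N_{k_t}}\cY_t\bigr)^{\nu_{k_t}m_t},\\
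\mathcal L_t&=\Li_2(-z_t)+\tfrac12u_t\Log(1+z_t)-\pi\ii\,m_tu_t .
\end{align*}
The number $\mathcal L_t$ is a lift of the Rogers dilogarithm to logarithmic parameters, in the manner of Neumann \cite{Ne}.

\begin{Cor}[The Phase]\label{cor.phase}
Assume \eqref{coprime}. If the logarithms satisfy $w=0$, then
\[
\widehat d_L^{\;\e_L}\cdots\widehat d_1^{\;\e_1}=\exp\Bigl(\frac{\kappa}{2\pi\ii}\sum_t\frac{\e_t\,\mathcal L_t}{r_{k_t}N_{k_t}^2}\Bigr).
\]
\end{Cor}

\begin{proof}
By \eqref{Edef},
\[
\widehat d_t=E_{\xi_{k_t}}(\cY_t,v_t)\exp\Bigl(\frac{\kappa}{2\pi\ii}\cdot\frac{\mathcal L_t-\frac12u_tv_t}{\rho_tN_{k_t}}\Bigr).
\]
Moreover $\sum_t\e_tu_tv_t/(\rho_tN_{k_t})=\lambda(w)-Q=-Q$. Now apply \eqref{closed} with $\beta=0$.
\end{proof}

\begin{Rem}
As a function of the eigenvalue of $\cY_t$, the matrix $\widehat d_t$ solves the difference equation in \eqref{diffeq}, with the root $e^{v_t/N_{k_t}}$. The product of its $N_{k_t}$ values is $\pm1$, and it is $1$ when $\xi_{k_t}^{N_{k_t}}=1$. This is the determinant normalization used in \cite{BB,Is2}. So Corollary \ref{cor.phase} computes, for every period, a phase of the kind left undetermined in the pentagon relation of \cite{Is2}.
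\end{Rem}

\subsection{Identities for the Modular Double}

We now drop the assumption \eqref{coprime}. Let $\Lambda^\#=\bigoplus_j\Z\,e_j/M_j$. Since $M_ib_{ij}/M_j=-b^*_{ji}$ is an integer, Lemma \ref{lem.rescale} shows that $\alpha_t/M_{k_t}\in\Lambda^\#$.

Let $Y_\alpha$ ($\alpha\in\Lambda^\#$) be invertible matrices with $Y_\alpha Y_\beta=e^{-\pi\ii\tau\pair{\alpha}{\beta}}Y_{\alpha+\beta}$. The elements $y_j=\eta_jY_{N_je_j}$ are still central, and we assume that they are scalars with $y\in U$. Put
\[
X_t=e^{-\pair{w_t}{\alpha_t}/M_{k_t}}\,Y_{\alpha_t/M_{k_t}},\qquad \xi_j^\vee=e^{\pi\ii N_j/M_j}.
\]
For $z=\eta_jx^{M_jN_j}$ and $v=\Log(1+z)+2\pi\ii m$, define
\[
\mathcal E_j(x,v)=d_{\xi_j}(x^{M_j})\,d_{\xi_j^\vee}(x^{N_j})\,\exp\Bigl(-\frac{\Li_2(-z)}{2\pi\ii M_jN_j}\Bigr)\,x^m .
\]
This is Faddeev's function with an elementary factor removed. Indeed, for $b^2=M_j/N_j$ the formula of \cite{GK} says that
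\[
\Phi_b\bigl(\sqrt{M_jN_j}\,\theta/2\pi\bigr)=\mathcal E_j(e^\theta,v)\,e^{-v\theta/2\pi\ii}.
\]
The proof below does not use this relation.

\begin{Thm}[Matrix Identity at Rational $b^2$]\label{thm.double}
Let $B$ be skew-symmetrizable and $\tau\in\Q_{>0}$ arbitrary. For any choice of logarithms, $\beta=w/(2\pi\ii\tau)$ lies in $\Lambda^\#$, and
\[
\mathcal E_{k_L}(X_L,v_L)^{\e_L}\cdots\mathcal E_{k_1}(X_1,v_1)^{\e_1}=\exp\Bigl(-\frac{Q}{4\pi\ii\tau}\Bigr)\,Y_\beta .
\]
\end{Thm}

\begin{proof}
Let $R=\prod_jr_j$, and consider the dual data $B^\vee=-B^T$, $r_j^\vee=R/r_j$ and $\tau^\vee=1/(R\tau)$. Since $r_j^\vee\tau^\vee=N_j/M_j$, the roles of $M_j$ and $N_j$ are exchanged, while $\eta_j$ and $B^*$ are unchanged.

Realize the dual lattice inside $\Lambda^\#$ by $e_j^\vee=N_je_j/M_j=e_j/(r_j\tau)$. Then
\[
\tau\pair{e_i^\vee}{e_j^\vee}=\tau^\vee r_i^\vee b^\vee_{ij},\qquad \tau\pair{e_i}{e_j^\vee}=-b_{ji}\in\Z .
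\]
So the matrices $Y_{e_j^\vee}$ represent the dual torus, with the same $y_j$, and they commute with the $Y_{e_i}$. By Lemma \ref{lem.rescale}, $\bk$ is a period of $B^\vee$, with the same signs and with $\alpha_t^\vee=N_{k_t}\alpha_t/M_{k_t}$. Substituting in \eqref{rec}, with the same $v_t$, we find $\cY_t=X_t^{M_{k_t}}$ and $\cY_t^\vee=X_t^{N_{k_t}}$.

Choose $\nu_j$ admissible and put $\nu_j^\vee=-K_j$. Then $M_j\nu_j+N_j\nu_j^\vee=1$, and $\nu_j^\vee$ is admissible for $\xi_j^\vee$. It follows that
\[
\frac{\nu_j}{N_j}+\frac{\nu_j^\vee}{M_j}=\frac1{\tau r_jN_j^2},\qquad
\mathcal E_j(x,v)=E_{\xi_j}(x^{M_j},v)\,E_{\xi_j^\vee}(x^{N_j},v).
\]
The left side of the theorem is therefore $\Pi(v)\Pi^\vee(v)$.

Put $\kappa=1/\tau$, so that $\delta_t=\kappa\e_t\alpha_t/\rho_t=\e_t\alpha_t/M_{k_t}$. Fact (A) in the proof of Theorem \ref{thm.closed} follows from \eqref{classical} and from Theorem \ref{thm.path}, applied to both factors with the same path. Fact (B) follows from Lemma \ref{lem.jump}, because $G_tG_t^\vee=X_t^{\e_t}$. Fact (C) is the defining relation of the $Y_\alpha$. The rest of that proof used only these three facts.
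\end{proof}

\subsection{Example}

\begin{Ex}[Type $A_2$ with Principal Branches]\label{ex.A2}
Let $b_{12}=-1$, $b_{21}=1$, $r_1=r_2=1$, $\xi=e^{\pi\ii/N}$ and $\bk=(1,2,1,2,1)$. Then
\begin{gather*}
(z_t)=\Bigl(y_1,\ y_2(1+y_1),\ \frac{y_1}{1+y_2+y_1y_2},\ \frac{y_1y_2}{1+y_2},\ y_2\Bigr),\\
Nw=(v_1-v_3-v_4)e_1+(v_2-v_4-v_5)e_2 .
\end{gather*}
Take $y_1=-1+\ii$ and $y_2=-1+2\ii$. The numbers $1+z_t$ are $\ii$, $-1-\ii$, $1-\ii$, $(-1+\ii)/2$ and $2\ii$. With principal logarithms we get $Nw=-2\pi\ii e_2$.

By \eqref{principal}, the product of the five cyclic dilogarithms is $e^{c/N}Y_2^{-1}$, where $c$ does not depend on $N$. The case $N=1$ shows that $e^c=1-2\ii$. Numerically $c\approx0.805-1.107\,\ii$, so $c$ is the principal logarithm. Hence
\[
d_\xi(\cY_5)^{-1}d_\xi(\cY_4)^{-1}d_\xi(\cY_3)^{-1}d_\xi(\cY_2)\,d_\xi(\cY_1)=(1-2\ii)^{1/N}\,Y_2^{-1}.
\]
For $N\ge2$ this is not a scalar. The monomial in \eqref{principal} therefore cannot be omitted when the identity of \cite{IY} is read as a matrix identity.
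\end{Ex}

\appendix

\section{Proof of \eqref{classical}}

Equation \eqref{classical} is a form of Nakanishi's dilogarithm identity for $B^*$ \cite{N2}. We give a proof in our normalization.

By analytic continuation it suffices to work near $y=0$ with principal branches. There $w_1=w_{L+1}=0$. Let $H$ be the left side of \eqref{classical}, and put $\Delta_t=w_{t+1}-w_t$. Let $\lambda\in\Hom(\Lambda,\C)$ be a local solution of $e^{N_j\lambda(e_j)}=y_j$. Then
\[
\dif\Li_2(-z_t)=-v_t\,\dif\log z_t,\qquad
\dif\log z_t=N_{k_t}\bigl((\dif\lambda)(\alpha_t)-\pair{\dif w_t}{\alpha_t}\bigr).
\]
Since $\sum_t\Delta_t=0$, the terms in $\dif\lambda$ cancel, and $\dif H=\sum_t\pair{\dif w_t}{\Delta_t}$. On the other hand, summation by parts gives $\dif Q=\sum_{t=2}^L\pair{\dif w_t}{\Delta_t+\Delta_{t-1}}$. Therefore
\[
2\,\dif H-\dif Q=\sum_{t=2}^L\pair{\dif w_t}{\Delta_t-\Delta_{t-1}}=-\sum_{t=1}^L\pair{\dif\Delta_t}{\Delta_t}.
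\]
The last sum is zero, because each $\Delta_t$ is a multiple of the constant vector $\alpha_t$. Both $H$ and $Q$ vanish at $y=0$, so $2H=Q$. \qed

\end{document}
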